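\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Infinite Products of Isotropic Random Matrices\\ at Finite Correlation Time:\\ Sharp Bounds and an Exact Lyapunov Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lyapunov exponents of an isotropic matrix process with finite correlation time have been claimed to equal those of an effective $\delta$-correlated process. We show that this equality is false and replace it by inequalities valid in every dimension and at every correlation time. For Gaussian strain with a completely monotone correlation function, the sums of leading exponents and the generalized exponents of volumes are enclosed between those of two explicit white noises. The effective $\delta$-process gives the upper bound, which is strict for the sums. Upper bounds are also proved for arbitrary Gaussian correlations and for non-Gaussian reversible processes. For a strain with Brownian principal axes the whole spectrum is found in closed form.

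{\small Keywords: Lyapunov exponents, random matrices, T-exponential, coloured noise, Kubo number, turbulent transport}
\end{abstract}

\section{Introduction}

The stretching of lines, surfaces and volumes by a random flow is governed by a continuous product of random matrices, that is, by the solution of
\begin{equation}\label{Q}
\partial_tQ=QA,\qquad Q(0)=1 .
\end{equation}
Here $A(t)$ is a stationary ergodic process of real $d\times d$ matrices, $d\ge2$. We assume that it is isotropic: the processes $O^TAO$ and $A$ have the same law for every $O\in SO(d)$. The scalar part of $A$ factors out of (\ref{Q}), so we take $\tr A=0$.

Let $Q=z\Delta R$ be the Iwasawa decomposition, with $z$ upper unitriangular, $\Delta={\rm diag}(\delta_1,\dots,\delta_d)$ positive and $R$ orthogonal. The limits $\lambda_s=\lim T^{-1}\ln\delta_s(T)$, $\lambda_1\le\dots\le\lambda_d$, form the Lyapunov spectrum (LS) \cite{Os}. We work with its partial sums and with the generalized Lyapunov exponents (GLE) of $k$-dimensional volumes, $1\le k<d$:
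\begin{equation}\label{def}
\Lambda_k=\lambda_d+\dots+\lambda_{d-k+1},\qquad
G_k(n)=\lim_{T\to\infty}\frac1T\ln\av{(\delta_d\cdots\delta_{d-k+1})^n}.
\end{equation}
The $\Lambda_k$ determine the LS. All our inequalities for $G_k$ hold for both the upper and the lower limit in (\ref{def}).

For isotropic Gaussian white noise of intensity $D$ one has $\lambda_s=D(2s-1-d)$ \cite{LJ,New}, and \cite{FGV}
\begin{equation}\label{white}
\Lambda_k^\delta=k(d-k)D,\qquad G_k^\delta(n)=qD\,n(n+d),\qquad q=\frac{k(d-k)}d .
\end{equation}

In turbulent transport $A$ is the velocity gradient along a trajectory, and its correlation time $\tau$ is not small. Known results on the effect of $\tau$ include the fast and slow limits of planar Gaussian strain \cite{CFKL,FGV}, the first correction in $\tau$ \cite{BF}, a telegraph model in one and two dimensions \cite{FMA}, and expansions at small and large Kubo number \cite{GM}.

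A general solution was proposed by Il'yn, Sirota and Zybin \cite{ISZ} and developed in \cite{IKSZ}. Put
\[
w(\eta)=\lim_{T\to\infty}\frac1T\ln\av{\exp\int_0^T\tr(\eta A)\,dt},\qquad
(\eta_0)_{sp}=\frac{2s-1-d}2\,\delta_{sp}.
\]
According to these papers, $A$ may be replaced by an effective $\delta$-process with the same $w$, so that
\begin{equation}\label{claim}
\lambda_s=\frac{\partial w}{\partial\eta_{ss}}(\eta_0),\qquad
\lim_{T\to\infty}\frac1T\ln\av{\prod_s\delta_s^{\eta_{ss}}}=w(\eta_0+\eta)-w(\eta_0)
\end{equation}
for diagonal $\eta$. For Gaussian $A$ this is (\ref{white}), with $D$ the time integral of the strain correlation function.

Formula (\ref{claim}) cannot hold in general. At fixed amplitude of $A$ it grows linearly in $\tau$, whereas $\lambda_d$ never exceeds the mean norm of $A$. Its derivation treats the argument of the cumulant functional as a slow function of time. But this argument contains $R(t)$, which turns at a rate independent of the observation time $T$.

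In this paper we determine what holds in place of (\ref{claim}). Let $c(t)$ be the correlation function of a Gaussian strain, normalized as in (\ref{cov}) below, and put
\begin{equation}\label{Dom}
D(\omega)=\int_0^\infty c(t)\cos\omega t\,dt,\qquad \omega_*=2\av{\|A\|^2}^{1/2},
\end{equation}
where $\|\cdot\|$ is the operator norm. The main result is that, for completely monotone $c$ and any independent vorticity,
\begin{equation}\label{main}
D(\omega_*)\le\frac{\Lambda_k}{k(d-k)}<D(0),\qquad
D(\omega_*)\le\frac{G_k(n)}{q\,n(n+d)}\le D(0)\quad(n>0).
\end{equation}
So (\ref{claim}) fails for every such process, including every Ornstein--Uhlenbeck process. It survives as a sharp upper bound, and the same expression taken at the frequency $\omega_*$ is a lower bound. We are not aware of earlier comparisons of this kind for all $d$, $k$ and $\tau$.

The closest earlier ideas are the relations of Lyapunov exponents to relative entropy \cite{Bax} and to Fisher information \cite{BBP}, the latter of which was used to prove positivity. We combine a Jacobian identity of this type with the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.

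Sections 2 and 3 introduce the variables and their Jacobian. Section 4 proves (\ref{main}) with a quantitative gap. Section 5 treats arbitrary Gaussian correlations and Section 6 treats non-Gaussian processes. Section 7 contains the exact solution. Two technical steps are carried out in the Appendix.

\section{$P$-variables}

We write $(X,Y)=\tr X^TY$ and $|X|^2=(X,X)$. We split $A=S+U$ into the symmetric strain $S$ and the antisymmetric vorticity $U$. The strain lies in the space $\mathcal S$ of traceless symmetric matrices, whose dimension is $N=(d-1)(d+2)/2$.

Take a $k\times d$ matrix $x_0$ with orthonormal rows, and let $x(t)=x_0Q(t)$. The projector on its row space and the logarithm of the volume spanned by its rows are
\[
P=x^T(xx^T)^{-1}x,\qquad \Phi=\tfrac12\ln\det xx^T .
\]
Differentiation gives
\begin{equation}\label{P}
\dot P=b(A,P)\equiv PA(1-P)+(1-P)A^TP,\qquad \dot\Phi=\tr AP=(S,\tilde P),
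\end{equation}
where $\tilde P=P-k/d$. Note that $|\tilde P|^2=q$ and $(\dot P,\tilde P)=0$. The block $PA(1-P)$ has rank at most $\min(k,d-k)\le2q$. Hence
\begin{equation}\label{speed}
|\dot P|^2=2|PA(1-P)|^2\le4q\|A\|^2 .
\end{equation}

If $x_0$ consists of the last $k$ coordinate vectors, then $e^\Phi=\delta_d\cdots\delta_{d-k+1}$. By isotropy the law of $\Phi$ does not depend on $x_0$. We may therefore take $P(0)$ uniformly distributed on the Grassmannian and independent of $A$. We call the resulting probability measure $\nu$, and brackets denote averages over it. For $\Phi=\Phi(T)$ put
\[
F=\av\Phi,\qquad \Psi(n)=\ln\av{e^{n\Phi}} .
\]
Then $\Lambda_k=\lim F/T$ and $G_k(n)=\lim\Psi(n)/T$. The first limit uses uniform integrability, which follows from $|\Phi|\le\sqrt q\int_0^T|S|\,dt$.

\section{Statistics of $P$-variables}

Fix $P$ and write $A$ in blocks adapted to it. A nearby plane is the row space of $(1,Y)$, where $Y$ is a $k\times(d-k)$ matrix, and
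\[
\dot Y=A_{12}+YA_{22}-A_{11}Y-YA_{21}Y .
\]
The uniform measure has density proportional to $\det(1+YY^T)^{-d/2}$, whose gradient vanishes at $Y=0$. Therefore
\begin{equation}\label{div}
\operatorname{div}b=k\tr A_{22}-(d-k)\tr A_{11}=-d\,\tr AP .
\end{equation}
By Liouville's formula the map $P(0)\mapsto P(T)$ has Jacobian $e^{-d\Phi}$ for each realization of $A$. In particular,
\begin{equation}\label{one}
\av{e^{-d\Phi}}=1 .
\end{equation}
For $k=1$ this identity is classical \cite{Zel}. It is the counterpart of the functional Jacobian in \cite{ISZ}.

The change of variables gives more than (\ref{one}). Under the probability measure
\[
\hat\nu=e^{-d\Phi}\nu
\]
the process $A$ keeps its law, while the \emph{final} plane $P(T)$ is uniform and independent of $A$. Thus $P(t)$ is a non-anticipating function of the noise in forward time under $\nu$, and in backward time under $\hat\nu$.

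\section{Gaussian processes with completely monotone correlations}

In this Section and the next, $S$ is a centred stationary Gaussian process with
\begin{equation}\label{cov}
\av{(S(t),X)\,(S(t'),Y)}=c(t-t')\,(X,Y),\qquad X,Y\in\mathcal S,
\end{equation}
where $c\not\equiv0$ is continuous and integrable. The vorticity is any stationary ergodic isotropic process that is independent of $S$ and has $\av{|U|^2}<\infty$. We write $D=D(0)$ and $\tau_c=D/c(0)$.

Here we also assume that $c$ is completely monotone:
\begin{equation}\label{cm}
c(t)=\int_0^\infty e^{-|t|/\tau}\,m(d\tau),\qquad m\ge0 .
\end{equation}
This covers exponentials, their sums, and power laws $(1+|t|)^{-\beta}$ with $\beta>1$. We prove three inequalities for every $T>0$:
\begin{gather}
\Psi(n)\le qDT\,n(n+d)\qquad\text{for } n\ge0\text{ and } n\le-d,\label{I1}\\
\frac FT+\frac{d\tau_c}N\Big(\frac FT\Big)^2\le k(d-k)D,\label{I2}\\
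\Psi(n)\ge nF+n^2q\Big[D(\omega_*)T-\frac{c(0)}{2\omega_*^2}\Big]\qquad\text{for all real } n.\label{I3}
\end{gather}
For $-d\le n\le0$ the inequality (\ref{I1}) is reversed.

It is enough to consider finite sums $c=\sum_j\sigma_j^2e^{-|t|/\tau_j}$; the passage to (\ref{cm}) is made in the Appendix. Then $S=\sum_jS_j$ with independent stationary Ornstein--Uhlenbeck components,
\[
dS_j=-\frac{S_j}{\tau_j}\,dt+\sigma_j\sqrt{2/\tau_j}\;dB_j ,
\]
where $B_j$ are standard Brownian motions in $\mathcal S$. With $D_j=\sigma_j^2\tau_j$ we have $D(\omega)=\sum_jD_j/(1+\tau_j^2\omega^2)$.

\medskip
\emph{Two martingales.} Put $\Theta=\sum_j\tau_jS_j$ and
\[
M(t)=\int_0^tS\,dt'+\Theta(t)-\Theta(0),\qquad
\hat M(t)=\int_{T-t}^TS\,dt'+\Theta(T-t)-\Theta(T).
\]
Then $M=\sum_j\sqrt{2D_j}\,B_j$. Under $\nu$ it is a Brownian motion with variance $2Dt$ per component, in the filtration generated by $P(0)$, the whole path of $U$, and the $S_j$ up to time $t$.

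The processes $S_j$ are reversible. By Section 3, under $\hat\nu$ the process $\hat M$ is a Brownian motion with the same variance, in the filtration generated by $P(T)$, $U$, and the $S_j$ on $[T-t,T]$.

The processes $P(t)$ and $P(T-t)$ are adapted to these two filtrations respectively. Since $P$ is absolutely continuous, the following stochastic integrals can be evaluated pathwise:
\begin{align*}
I&=\int_0^T(\tilde P(t),dM(t))=\Phi+\int_0^T(\tilde P,d\Theta),\\
\hat I&=\int_0^T(\tilde P(T-t),d\hat M(t))=\Phi-\int_0^T(\tilde P,d\Theta).
\end{align*}
Both have the non-random quadratic variation $2qDT$. Hence, for real $a$,
\begin{equation}\label{mart}
I+\hat I=2\Phi,\qquad \av{e^{aI}}=\av{e^{-d\Phi+a\hat I}}=e^{a^2qDT}.
\end{equation}

\medskip
\emph{Proof of (\ref{I1}).} For $n\ne-d/2$ set $\theta=(n+d)/(2n+d)$. The first relation in (\ref{mart}) gives
\[
n\Phi=\theta\xi_1+(1-\theta)\xi_0,\qquad \xi_1=nI,\quad \xi_0=-d\Phi+(n+d)\hat I .
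\]
The function $s\mapsto\ln\av{e^{s\xi_1+(1-s)\xi_0}}$ is convex. It equals $n^2qDT$ at $s=1$ and $(n+d)^2qDT$ at $s=0$. The straight line through these two points takes the value $n(n+d)qDT$ at $s=\theta$.

For $n\ge0$ or $n\le-d$ we have $\theta\in[0,1]$, so the function lies below the line. For $-d<n<0$ we have $\theta\notin[0,1]$, so it lies above. The value $n=-d/2$ follows by continuity.

\medskip
\emph{Proof of (\ref{I2}).} Let $I_S=\int_0^T(S(T-t),d\hat M(t))$ be the It\^o integral. It is a function of the $S_j$ alone. These have the same law under $\nu$ and $\hat\nu$, so $\av{I_S}=0$. Also $\av I=0$, and hence $\langle\hat I\rangle=2F$.

For a constant $\beta$ put $H=\tilde P-\beta S$. The exponential supermartingale of $d\int(H,d\hat M)$ has mean at most one under $\hat\nu$:
\[
\av{\exp\Big(-d\Phi+d(\hat I-\beta I_S)-d^2D\int_0^T|H|^2dt\Big)}\le1 .
\]
Jensen's inequality and $\av{|S|^2}=Nc(0)$ give
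\[
F\le dD\av{\int_0^T|H|^2dt}=dD\big(qT-2\beta F+\beta^2Nc(0)T\big).
\]
The choice $\beta=F/(Nc(0)T)$ yields (\ref{I2}).

\medskip
\emph{Proof of (\ref{I3}).} Let $\omega>0$ be any number such that
\begin{equation}\label{om}
\av{\int_0^T|\dot P|^2dt}\le q\omega^2T .
\end{equation}
By (\ref{speed}), $\omega=\omega_*$ is admissible. Introduce the shifted components
\[
S_j'=S_j+\varepsilon p_j\tilde P(t),\qquad p_j=\frac{D_j}{(1+\tau_j^2\omega^2)D(\omega)},\qquad\sum_jp_j=1 .
\]
The key point is that $b(A+\varepsilon\tilde P,P)=b(A,P)$. The shift therefore leaves the trajectory $P(t)$ unchanged, and it increases $\Phi$ by exactly $\varepsilon qT$.

The process $S_j'$ solves the same equation as $S_j$, with two changes. Its initial value is shifted by $\varepsilon p_j\tilde P(0)$. The noise $B_j$ acquires the adapted drift
\[
u_j=\frac{\varepsilon p_j(\dot P+\tilde P/\tau_j)}{\sigma_j\sqrt{2/\tau_j}},\qquad
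|u_j|^2=\frac{\varepsilon^2p_j^2\,(q+\tau_j^2|\dot P|^2)}{2D_j}.
\]
The law of a Brownian motion with adapted drift $u$ has relative entropy at most $\frac12\langle\int|u|^2dt\rangle$ with respect to Wiener measure \cite{Le}. We apply this conditionally on $P(0)$, $U$ and the $S_j(0)$. The entropy $\mathcal H$ of the law of $(S_j',U,P(0))$ relative to $\nu$ then satisfies
\[
\mathcal H\le\varepsilon^2q\sum_jp_j^2\Big[\frac1{2\sigma_j^2}+\frac{(1+\tau_j^2\omega^2)T}{4D_j}\Big]
=\varepsilon^2q\sum_j\frac{p_j^2}{2\sigma_j^2}+\frac{\varepsilon^2qT}{4D(\omega)} .
\]
The Gibbs variational inequality gives $\Psi(n)\ge n(F+\varepsilon qT)-\mathcal H$. Take $\varepsilon=2nD(\omega)$ and use $\tau_j/(1+\tau_j^2\omega^2)\le1/(2\omega)$ in the first sum. This proves (\ref{I3}), with any admissible $\omega$ in place of $\omega_*$.

\medskip
\emph{The limit $T\to\infty$.} Setting $n=-d$ in (\ref{I3}) and using (\ref{one}), we find
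\begin{equation}\label{low}
\Lambda_k\ge k(d-k)D(\omega_*)>0 .
\end{equation}
Substituting this back into (\ref{I3}) gives $G_k(n)\ge qD(\omega_*)n(n+d)$ for $n>0$. From (\ref{I2}) we obtain
\begin{equation}\label{gap}
\Lambda_k+\frac{d\tau_c}N\Lambda_k^2\le\Lambda_k^\delta .
\end{equation}
Together with (\ref{I1}), these relations prove (\ref{main}).

The bounds are sharp. For $c=(D/\tau)e^{-|t|/\tau}$ with $D$ and $U$ fixed, $\omega_*\tau\to0$ as $\tau\to0$, and the two sides of (\ref{main}) merge.

\medskip
As an example, take a pure Ornstein--Uhlenbeck strain: $c=\sigma^2e^{-|t|/\tau}$ and $U=0$. Here $\Theta=\tau S$ and $(\dot P,S)=|\dot P|^2$. Integration by parts in $\av I=0$ gives
\[
F=\tau\av{\int_0^T|\dot P|^2dt}+O(1).
\]
So every $\omega^2>\Lambda_k/(q\tau)$ satisfies (\ref{om}) for large $T$, and (\ref{low}) improves to $\Lambda_k(1+\tau\Lambda_k/q)\ge\Lambda_k^\delta$. In terms of $r=\Lambda_k/\Lambda_k^\delta$ and the squared Kubo number $\kappa=d\sigma^2\tau^2$, this and (\ref{gap}) read
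\begin{equation}\label{OU}
r+\frac{k(d-k)}N\,\kappa r^2\le1\le r+\kappa r^2 .
\end{equation}
Thus $1-r$ is of order $\kappa$ for fast strain, and $r$ is of order $\kappa^{-1/2}$ for slow strain. At every $\tau$, (\ref{OU}) determines $\Lambda_k$ within a factor $\sqrt2$ for $d=2$ and $\sqrt{5/2}$ for $d=3$.

\section{Gaussian processes with arbitrary correlations}

We now drop the assumption (\ref{cm}), so that $c$ may be smooth or oscillating. Put $\bar D=\sup_\omega D(\omega)$; this equals $D$ whenever $c\ge0$. We show that for all $T>0$ and $n>0$
\begin{equation}\label{arb}
\Psi(n)\le T\ell(n),\qquad
\ell(n)=\bar D\Big[q\,n(n+d)+\frac{n(2-n)_+}2\min(k,d-k)\Big].
\end{equation}
Since $nF\le\Psi(n)$, it follows that
\begin{equation}\label{arb2}
G_k(n)\le q\bar D\,n(n+d)\ \ (n\ge2),\qquad
\Lambda_k\le\Big(1+\frac1{\max(k,d-k)}\Big)k(d-k)\bar D .
\end{equation}
The first bound is sharp by Section 4.

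The proof adds complex noise whose real part makes the strain white. Its imaginary part is anti-Hermitian and only rotates vectors. The use of subharmonicity to estimate Lyapunov exponents goes back to Herman \cite{Her}.

Divide $[0,T]$ into $J$ intervals of length $h$. In this Section, $S_j$ and $U_j$ denote the integrals of $S$ and $U$ over the $j$-th interval. The products $\prod_j\exp(S_j+U_j)$ converge to $Q(T)$ almost surely as $J\to\infty$.

The Fourier transform of $c$ is at most $2\bar D$. So the covariance operator $C$ of the vector ${\bf S}=(S_1,\dots,S_J)$ satisfies $C\le2\bar Dh$. Let $\Gamma$ and $\Gamma'$ be centred Gaussian vectors in $\mathcal S^J$ with covariance $2\bar Dh-C$, independent of each other and of $A$.

For complex symmetric matrices $Z=(Z_1,\dots,Z_J)$, let $V(Z)$ be the Hermitian $k$-volume spanned by the rows of $x_0\prod_j\exp(Z_j+U_j)$. It is the norm of a holomorphic function with values in the $k$-th exterior power of $\mathbb C^d$. Therefore $V^n$ is plurisubharmonic. The law of $\Gamma+i\Gamma'$ is invariant under multiplication by $e^{i\phi}$, so the sub-mean inequality gives
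\begin{equation}\label{psh}
\av{V({\bf S})^n}\le\av{V({\bf S}+\Gamma+i\Gamma')^n}.
\end{equation}

On the right-hand side the factors are $\exp(W_j+K_j)$, with $W_j=S_j+\Gamma_j$ and $K_j=U_j+i\Gamma_j'$. The $W_j$ are independent Gaussian elements of $\mathcal S$ with variance $2\bar Dh$ per component. The $K_j$ are anti-Hermitian and independent of all the $W_j$.

We condition on the $K_j$. The Appendix shows that averaging over one $W_j$ multiplies the $n$-th power of any $k$-volume by at most $1+h\ell(n)+O(h^{3/2})$, uniformly in $K_j$ and in the plane. Hence (\ref{psh}) is at most $(1+h\ell(n)+O(h^{3/2}))^J$. Fatou's lemma now gives (\ref{arb}).

\section{Non-Gaussian processes}

Let $A(t)=a(y(t))$ be isotropic, where $a$ is bounded and $y(t)$ is a stationary ergodic reversible Markov process with right-continuous paths. Both diffusions and jumps are allowed, and the strain may be correlated with the vorticity. Denote the invariant law of $y$ by $\mu$, its self-adjoint generator by $\mathcal L$, and its Dirichlet form by $\mathcal E$.

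Put $w_k(\alpha)=w(\alpha P)$, where $w$ is the cumulant function of (\ref{claim}). By isotropy it does not depend on the rank-$k$ projector $P$. We show that for all real $n$ and $0<\theta<1$
\begin{gather}
G_k(n)\le4\theta(1-\theta)\,w_k\Big(\frac{n+\theta d}{4\theta(1-\theta)}\Big),\label{rev1}\\
\Lambda_k\le\inf_{\alpha>d/4}\frac{w_k(\alpha)}{\alpha-d/4}.\label{rev2}
\end{gather}
For $w_k=qD\alpha^2$ and $n>0$, the optimized right-hand sides are exactly the white-noise values (\ref{white}).

Write $\rho(y,P)=\tr a(y)P$. By the Feynman--Kac formula, $w_k(\alpha)$ is the growth rate of the $L^2(\mu)$ scalar product $(1,e^{T(\mathcal L+\alpha\rho)}1)$. This semigroup preserves positivity, and bounded functions are dense in $L^2(\mu)$. So the growth rate is the top of the spectrum, and for each $P$
\begin{equation}\label{RR}
\alpha\int\rho\psi^2d\mu-\mathcal E(\psi)\le w_k(\alpha)\int\psi^2d\mu .
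\end{equation}

Let $f_t(y,P)$ be the mean of $e^{n\Phi(t)}$ given $y(0)=y$ and $P(0)=P$. On bounded time intervals $f$ is bounded away from $0$ and $\infty$, and it has bounded derivatives in $P$. Differentiating $e^{n\Phi}$ with respect to the starting time and using the Markov property, we get
\[
f_t=1+\int_0^te^{(t-s)\mathcal L}(b\cdot\nabla+n\rho)f_s\,ds .
\]
The source term is bounded and $\mathcal L$ is self-adjoint. Hence $\partial_tf=\mathcal Lf+b\cdot\nabla f+n\rho f$ holds in $L^2$ for almost all $t$.

Set $p=1/\theta$ and $\chi=4(p-1)/p^2=4\theta(1-\theta)$. The Stroock--Varopoulos inequality \cite{SV} states that
\[
-\int f^{p-1}\mathcal Lf\,d\mu\ge\chi\,\mathcal E(f^{p/2}).
\]
By (\ref{div}), $\int f^{p-1}b\cdot\nabla f\,dP=\theta d\int\rho f^p\,dP$. With (\ref{RR}) this gives
\begin{align*}
\frac1p\frac{d}{dt}\iint f^p\,d\mu\,dP
&\le\int\Big[(n+\theta d)\int\rho f^pd\mu-\chi\,\mathcal E(f^{p/2})\Big]dP\\
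&\le\chi\,w_k\Big(\frac{n+\theta d}\chi\Big)\iint f^p\,d\mu\,dP .
\end{align*}
Since $f_0=1$ and $\av{e^{n\Phi}}=\|f_T\|_1\le\|f_T\|_p$, we obtain (\ref{rev1}).

Now use $n\Lambda_k\le G_k(n)$ with $n=\chi\alpha-\theta d$. This gives
\[
\Big(\alpha-\frac d{4(1-\theta)}\Big)\Lambda_k\le w_k(\alpha),
\]
and (\ref{rev2}) follows as $\theta\to0$.

\medskip
Isotropy and finite correlation time alone do not imply any such bound. Let $X=E_{11}-E_{22}$ and $Y=E_{12}$, where $E_{ij}$ are the matrix units. Consider the stationary process that alternates two phases:
\begin{itemize}
\item a pause with $A=0$, of exponentially distributed length with mean one;
\item four pulses of unit length, equal to $X$, $Y$, $-X$, $-Y$ conjugated by one fresh uniform rotation.
\end{itemize}
The integral $\int_0^TA\,dt$ is bounded. So $w\equiv0$, and (\ref{claim}) predicts a zero spectrum.

However, each cycle multiplies $Q$ by a random conjugate of
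\[
g=e^Xe^Ye^{-X}e^{-Y}=1+(e^2-1)E_{12}.
\]
The formula for independent isotropic factors \cite{New,ISZ} gives $\lambda_d=\frac15\int\ln|xg|\,dx$, the average being over the unit sphere. By Section 3, $\int|xg|^{-d}dx=1$. Since $|xg|$ is not constant, Jensen's inequality gives $\lambda_d>0$.

\section{An exactly solvable process}

Fix $a\in\mathcal S$, $a\neq0$, and let its principal axes perform a stationary Brownian rotation:
\begin{equation}\label{model}
A=O^TaO,\qquad dO=\sqrt{2\gamma}\sum_{i<j}J_{ij}O\circ d\beta_{ij},\qquad J_{ij}=E_{ij}-E_{ji}.
\end{equation}
Here $\beta_{ij}$ are independent standard Brownian motions and $O(0)$ is uniform on $SO(d)$. The process is isotropic and reversible. Since $\sum_{i<j}[J_{ij},[J_{ij},a]]=-2d\,a$, its covariance has the form (\ref{cov}) with
\[
c(t)=\frac{|a|^2}Ne^{-|t|/\tau},\qquad\tau=\frac1{2d\gamma}.
\]

In the moving frame, the projector $\Pi=OPO^T$ is itself a diffusion. By (\ref{P}) its generator is $\gamma\sum L_{ij}^2+b(a,\Pi)\cdot\nabla$, where $L_{ij}$ is the derivative along $[J_{ij},\Pi]$. Moreover $\dot\Phi=\rho(\Pi)\equiv\tr a\Pi$.

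We have $L_{ij}\rho=\tr(J_{ij}[\Pi,a])$, and $\sum_{i<j}\tr(J_{ij}X)J_{ij}=-2X$ for antisymmetric $X$. Therefore
\[
\sum_{i<j}(L_{ij}\rho)\,[J_{ij},\Pi]=-2[[\Pi,a],\Pi]=2\,b(a,\Pi).
\]
The generator can thus be written as
\[
\gamma\,e^{-\rho/2\gamma}\sum_{i<j}L_{ij}\,e^{\rho/2\gamma}L_{ij}.
\]
The fields $L_{ij}$ preserve the uniform measure and span each tangent space. So the diffusion converges to its unique invariant density, which is proportional to $e^{\rho/2\gamma}=e^{d\tau\rho}$. For $k=1$ this is the familiar equilibrium of a Brownian rod in a pure straining flow \cite{DE}.

The sum $\Lambda_k$ is the mean of $\rho$ in this density. The normalized Grassmannian integral $\int e^{\tr X\Pi}d\Pi$ equals the hypergeometric function of matrix argument ${}_1F_1(k/2;d/2;X)$ \cite{Chi}. We obtain, for all $d$, $k$, $a$ and $\tau$,
\begin{equation}\label{exact}
\Lambda_k=\frac{\int\tr(a\Pi)\,e^{d\tau\tr a\Pi}d\Pi}{\int e^{d\tau\tr a\Pi}d\Pi}
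=\frac1d\,\frac{\partial}{\partial\tau}\ln{}_1F_1\Big(\frac k2;\frac d2;\,d\tau a\Big).
\end{equation}
The whole LS is then $\lambda_{d-k+1}=\Lambda_k-\Lambda_{k-1}$, with $\Lambda_0=\Lambda_d=0$.

As $\tau\to\infty$, the exponents tend to the eigenvalues of $a$. As $\tau\to0$, we have $\Lambda_k\sim dqD$ with $D=c(0)\tau$, while second-order perturbation theory gives $w_k(\alpha)\sim qD\alpha^2$. So (\ref{rev2}) becomes an equality in this limit, and the constant $d/4$ in it cannot be decreased.

\medskip
As an illustration, take $d=2$ and $a={\rm diag}(s,-s)$. Then (\ref{exact}) reduces to a ratio of modified Bessel functions:
\[
\lambda_2=s\,\frac{I_1(2s\tau)}{I_0(2s\tau)}=s^2\tau-\frac12s^4\tau^3+O(\tau^5).
\]
Here $w_1(\alpha)$ is the top eigenvalue of $\gamma\partial_\phi^2+\alpha s\cos2\phi$. The expansion $a_0(x)=-x^2/2+7x^4/128+O(x^6)$ of the lowest Mathieu characteristic value \cite{DLMF} gives
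\[
w_1(\alpha)=\frac12\alpha^2s^2\tau-\frac7{32}\alpha^4s^4\tau^3+O(\tau^5).
\]
Formula (\ref{claim}) predicts $\lambda_2=w_1'(1)=s^2\tau-\frac78s^4\tau^3+O(\tau^5)$, which is too small. Its error can therefore have either sign. The bound (\ref{rev2}) at $\alpha=1$ is $s^2\tau-\frac7{16}s^4\tau^3+O(\tau^5)$, slightly above the true value.

\section{Conclusion}

At finite correlation time, the LS and GLE of an isotropic process are not given by the effective $\delta$-process. For Gaussian strain with completely monotone correlations, that process gives a sharp upper bound. The lower bound and the size of the gap are given by (\ref{main}), (\ref{gap}) and (\ref{OU}). Upper bounds extend to all Gaussian correlations, (\ref{arb2}), and to bounded reversible non-Gaussian processes, (\ref{rev1}) and (\ref{rev2}). For the process (\ref{model}), the full spectrum is given exactly by (\ref{exact}). The result of \cite{ISZ} for discrete products of independent matrices is not affected.

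Two questions remain open. We do not know whether the factor $1+1/\max(k,d-k)$ in (\ref{arb2}) can be removed for every Gaussian correlation function. Also, our GLE bounds concern volumes, and we have not obtained sharp bounds for the moments of a single intermediate $\delta_s$.

\section{Appendix. Passage to the limit and the one-step estimate}

\emph{From finite sums to (\ref{cm}).} The measure $m$ has finite mass $c(0)$ and finite first moment $D$. Let $m_l$ be its image under rounding $\tau$ to the nearest point of $\{1/l,2/l,\dots,l\}$. Then $c_l(0)=c(0)$. By dominated convergence, $c_l\to c$ and $D_l(\omega)\to D(\omega)$ pointwise. The one-time law of $A$, and hence $\omega_*$, is unchanged.

The covariance operators on $L^2([0,T];\mathcal S)$ converge weakly and have the same trace. Positive operators with these properties converge in trace norm \cite{Sim}. So the Gaussian laws converge weakly on $L^2([0,T];\mathcal S)$.

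For fixed $U$ and $P(0)$, the functional $\Phi$ is continuous on this space, and $|\Phi|\le\sqrt{qT}\,\|S\|_{L^2}$. By Gaussian concentration, each exponential moment of $\|S\|_{L^2}$ is bounded uniformly in $l$. Hence $F$ and $\Psi(n)$ converge, and (\ref{I1})--(\ref{I3}) pass to the limit.

\medskip
\emph{The one-step estimate.} Let $x$ be a complex $k\times d$ matrix with orthonormal rows, and put $P=x^*x$. Let $K$ be anti-Hermitian, and let $W\in\mathcal S$ be Gaussian with variance $2\bar Dh$ per component. Define
\[
x(s)=x\,e^{s(W+K)}e^{-sK},\qquad W(s)=e^{sK}We^{-sK}.
\]
Then $x'(s)=x(s)W(s)$, where $W(s)$ is Hermitian and $|W(s)|=|W|$. The rows of $x(1)$ and of $xe^{W+K}$ span the same volume, which we denote by $e^\varphi$.

Equations (\ref{P}) hold for $x(s)$ with Hermitian conjugation in place of transposition. Iterating them once, with $\bar W=\int_0^1W(s)\,ds$, we find
\[
\varphi=\tr\bar WP+|P\bar W(1-P)|^2+O(|W|^3),\qquad\varphi=O(|W|).
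\]
The constants are independent of $K$ and $P$. The linear term has zero mean, so
\[
\av{e^{n\varphi}}=1+\av{n|P\bar W(1-P)|^2+\frac{n^2}2(\tr\bar WP)^2}+O(h^{3/2}).
\]
For $n>0$ the expression in brackets is convex in $\bar W$. It is therefore at most the average over $s$ of the same expression with $W(s)$ in place of $\bar W$. Replacing $\bar W$ by $W(s)$ amounts to using $W$ itself and the Hermitian projector $\Pi=e^{-sK}Pe^{sK}$.

Put $u=\tr[(1-\Pi)\Pi^T]$, so that $0\le u\le\min(k,d-k)$. For any matrix $X$,
\[
\av{WXW}=\bar Dh\,(X^T+\tr X-2X/d).
\]
From this and from $|{\rm Re}\,\Pi|^2=k-u/2$ we get
\[
\av{|\Pi W(1-\Pi)|^2}=\bar Dh\,[k(d-k)+u],\qquad
\av{(\tr W\Pi)^2}=2\bar Dh\,(q-u/2).
\]
The quadratic terms add up to $\bar Dh\,[\,qn(n+d)+un(2-n)/2\,]\le h\ell(n)$. Hence $\av{e^{n\varphi}}\le1+h\ell(n)+O(h^{3/2})$, as was used in Section 5.

\end{document}
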